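\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\title{AN ELEMENTARY PROOF OF THE SPHERE THEOREM FOR RICCI PINCHED
SUBMANIFOLDS IN SPACE FORMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}

\maketitle
\begin{abstract}
A theorem of Xu and Gu states that a compact submanifold $M^n$, $n\geq4$,
of a simply connected space form of curvature $c\geq0$ is homeomorphic to
a sphere when $Ric_M>(n-2)(c+H^2)$. We prove it without geometric measure
theory and without the generalized Poincar\'e conjecture. A few lines of
algebra give the Lawson--Simons inequality. We use this inequality to move
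each skeleton of a triangulation off the dual skeleton of complementary
dimension, and conclude that $M$ is covered by two open cells.
\end{abstract}

\section{Introduction}

Many sphere theorems for submanifolds go back to the work of Lawson and
Simons \cite{LS} in 1973. Write $F^{n+p}(c)$ for the simply connected
space form of dimension $n+p$ and curvature $c$, and $h$ and $H$ for the
second fundamental form and the normalized mean curvature of a
submanifold. The following vanishing theorem is due to Lawson and Simons
for $c>0$ and to Xin \cite{Xin} for $c=0$; see also Howard--Wei \cite{HW}.

\begin{thmA}
Suppose that $M^n$ is a compact submanifold of $F^{n+p}(c)$, $c\geq0$,
that $0<q<n$, and that every orthonormal tangent frame satisfies
\begin{equation}\label{LSc}
\sum_{i\leq q<k}\big[2|h(e_i,e_k)|^2
-\langle h(e_i,e_i),h(e_k,e_k)\rangle\big]<q(n-q)c .
\end{equation}
Then $H_q(M;\mathbb Z)=0$. If $q=1$, then $M$ is also simply connected.
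\end{thmA}

In 1979, Ejiri \cite{Ejiri} classified the compact simply connected
minimal submanifolds $M^n$, $n\geq4$, of the unit sphere with
$Ric_M\geq n-2$. In 2011, Xu and Gu \cite[Theorem 3.1]{XG} found a
topological counterpart that needs no minimality; see also \cite{XG2}.

\begin{thmB}
A compact submanifold $M^n$ of $F^{n+p}(c)$ with $n\geq4$, $c\geq0$ and
$Ric_M>(n-2)(c+H^2)$ is homeomorphic to $S^n$.
\end{thmB}

Their proof has three parts. First, (\ref{LSc}) is verified by deriving
two different estimates for its left side and taking a convex combination
that cancels an error term. Next, Theorem A shows that $M$ is a homotopy
sphere; this rests on the Federer--Fleming existence theorem for
minimizing currents \cite{FF}. Finally, the homeomorphism comes from the
generalized Poincar\'e conjecture, proved by Smale \cite{Smale} for
$n\geq5$ and by Freedman \cite{Freedman} for $n=4$. Later,
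Dajczer--Vlachos \cite{DV} treated the case of equality, and
Ge--Tao--Zhou \cite{GTZ} obtained the sharp bound in odd dimensions.
Both papers keep these three parts.

The aim of this paper is to shorten the first part and to dispense with
the deep theorems behind the other two. Beyond textbook differential
geometry and topology, we quote only the existence of smooth
triangulations. Section 2 contains four short lemmas. The first derives
(\ref{LSc}) from the Gauss equation and the Cauchy--Schwarz inequality.
The next two show that, under (\ref{LSc}), any $q$-dimensional complex in
$M$ can be given small volume by a diffeomorphism, and can then be pushed
off any given $(n-q)$-dimensional complex. The last is Brown's lemma that
a compact manifold covered by two open cells is a sphere. In Section 3 we
construct the two cells, by one argument for all dimensions.

Several of the ideas are borrowed. The trace formula in Lemma
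\ref{shrink} is that of \cite{LS,Xin}. Elworthy and Rosenberg \cite{ER}
interpreted it as contraction of volume under a stochastic flow. Cui and
Sun \cite{CS} recently used the iteration in Lemma \ref{shrink} to shrink
a $2$-skeleton and show that $\pi_1(M)$ is free; their sphere theorem
then proceeds through \cite{FF,Smale,Freedman}. Lemma \ref{push} is an
averaging argument of a kind familiar from integral geometry and from the
deformation theorem of \cite{FF}. Stretching a cell from a skeleton
towards its dual, and finishing with Brown's lemma \cite{Brown}, is the
method of Stallings \cite{St1,St2}. As far as we know, the new points are
the estimate for $2\leq q\leq n-2$ in Lemma \ref{algebra}, and the
observation that contraction of volume can replace the engulfing theorem
in Stallings' method, along with its hypotheses on connectivity and
codimension.

\section{Notation and lemmas}

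Submanifolds are smooth, connected and without boundary, and may be
immersed unless we say otherwise. In this section $M^n$ is a compact
\emph{embedded} submanifold of $\R^N$; the general case is reduced to
this one in Section 3.

Let $P\subset T_xM$ be a $q$-plane, $0<q<n$. Choose an orthonormal basis
$e_1,\dots,e_N$ of $\R^N$ such that $e_1,\dots,e_q$ span $P$ and
$e_1,\dots,e_n$ span $T_xM$. The indices $i,j,k$ are at most $n$, and
$\alpha>n$. Put $h_{ij}=h(e_i,e_j)\in\R^N$ and
$$a=\sum_{i\leq q}h_{ii},\qquad b=\sum_{k>q}h_{kk},\qquad
m=\sum_{i\leq q<k}|h_{ik}|^2 .$$
These depend only on $P$. Replacing $P$ by its orthogonal complement
$P^\perp\subset T_xM$ exchanges $a$ and $b$ and preserves $m$. We have
$|a+b|=nH$, and the Gauss equation gives
\begin{equation}\label{Gauss}
Ric(e_i)=\langle a+b,h_{ii}\rangle-\sum_j|h_{ij}|^2 .
\end{equation}
In this notation, (\ref{LSc}) with $c=0$ reads
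\begin{equation}\label{LS}
2m<\langle a,b\rangle .
\end{equation}

\begin{lemma}\label{algebra}
If $n\geq4$ and $Ric_M>(n-2)H^2$, then $(\ref{LS})$ holds for every
tangent $q$-plane, $0<q<n$.
\end{lemma}

\begin{proof}
Put $\rho=(n-2)H^2$ and $r=n-q$, and suppose that
$\langle a,b\rangle\leq2m$. Summing (\ref{Gauss}) over $i\leq q$ and
using $\sum_{i\leq q}|h_{ii}|^2\geq|a|^2/q$, we get
\begin{equation}\label{trace}
q\rho<\langle a+b,a\rangle-\frac{|a|^2}{q}-m .
\end{equation}

Let $q,r\geq2$. Then $m\geq\langle a,b\rangle/q$, so (\ref{trace}) gives
$q\rho<\frac{q-1}{q}\langle a+b,a\rangle$. The same argument for
$P^\perp$ gives $r\rho<\frac{r-1}{r}\langle a+b,b\rangle$. Hence, by the
Cauchy--Schwarz inequality,
$$n^2H^2=|a+b|^2>\Big(\frac{q^2}{q-1}+\frac{r^2}{r-1}\Big)\rho
\geq\frac{(q+r)^2}{q+r-2}\,\rho=n^2H^2,$$
a contradiction.

Otherwise we may assume by symmetry that $q=1$, and we use the scalar
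curvature, as in \cite{XG}. Now (\ref{trace}) gives
$\rho<\langle a,b\rangle-m\leq m$. Summing (\ref{Gauss}) over all $i$
gives $n\rho<n^2H^2-nH^2-2m$, that is, $2m<nH^2$. So $2(n-2)H^2<nH^2$,
which is impossible for $n\geq4$.
\end{proof}

By a \emph{$q$-complex} we mean a finite union $K$ of smoothly embedded
closed $q$-simplices in $M$. We write $\vol K$ for its $q$-dimensional
volume.

\begin{lemma}\label{shrink}
Fix $0<q<n$ and suppose that $(\ref{LS})$ holds for every tangent
$q$-plane. Then every $q$-complex has images of arbitrarily small volume
under diffeomorphisms of $M$.
\end{lemma}

\begin{proof}
For $v\in\R^N$ let $v^\top$ be its tangential part along $M$, and let
$\varphi_v$ be the time-one map of this vector field. Thus
$t\mapsto\varphi_{tv}$ is the flow of $v^\top$. Let $J_P(v)$ be the
factor by which $d\varphi_v$ multiplies $q$-volume on $P$. It is smooth
in $(P,v)$, and $J_P(0)=1$. We compute its Laplacian in $v$ at $v=0$.

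Let $a(t)\in\R^N$ be the trace of $h$ over the plane $d\varphi_{tv}(P)$.
Since $\langle\nabla_Xv^\top,Y\rangle=\langle v,h(X,Y)\rangle$, the first
variation formula gives
$\frac{d}{dt}J_P(tv)=\langle v,a(t)\rangle J_P(tv)$. Therefore
$$\frac{d^2}{dt^2}\Big|_{t=0}J_P(tv)
=\langle v,a\rangle^2+\langle v,a'(0)\rangle .$$
We sum this over $v=e_1,\dots,e_N$. The first terms add up to $|a|^2$.
For $v=e_j$, the vector $a(t)$ is normal to $M$ along a curve with
initial velocity $e_j$, so the Weingarten equation gives
$\langle e_j,a'(0)\rangle=-\langle h_{jj},a\rangle$.
For $v=e_\alpha$, the flow fixes $x$ and acts on $T_xM$ by
$\exp(tA_\alpha)$, where $A_\alpha$ is the shape operator of $e_\alpha$.
The plane $\exp(tA_\alpha)P$ has an orthonormal basis
$$e_i+t\sum_{k>q}\langle h_{ik},e_\alpha\rangle e_k+O(t^2),
\qquad i\leq q,$$
so $\langle e_\alpha,a'(0)\rangle
=2\sum_{i\leq q<k}\langle h_{ik},e_\alpha\rangle^2$. Altogether,
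$$\Delta J_P(0)=|a|^2-\langle a+b,a\rangle+2m=2m-\langle a,b\rangle<0 .$$

Let $E_1,\dots,E_N$ be the standard basis of $\R^N$. The tangent
$q$-planes form a compact set. By Taylor's formula we can therefore fix
$t>0$ and $\theta<1$ such that, for all $P$,
$$\frac1{2N}\sum_{A=1}^N\big[J_P(tE_A)+J_P(-tE_A)\big]
=1+\frac{t^2}{2N}\Delta J_P(0)+O(t^3)\leq\theta .$$
Integrating over a $q$-complex, we see that one of the $2N$
diffeomorphisms $\varphi_{\pm tE_A}$ multiplies its volume by at most
$\theta$. The image is again a $q$-complex, so this step can be repeated.
\end{proof}

\begin{lemma}\label{push}
Let $L$ be an $(n-q)$-complex, $0<q<n$. There is $\varepsilon>0$ such
that every $q$-complex $K$ with $\vol K<\varepsilon$ is carried into
$M\setminus L$ by some diffeomorphism of $M$.
\end{lemma}

\begin{proof}
Let $\pi$ be the nearest point projection onto $M$. Fix $\delta>0$ so
small that $2\delta$ is the radius of a tubular neighborhood of $M$, and
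that $\tau_v(x)=\pi(x+v)$ is a diffeomorphism of $M$ for $|v|<\delta$.
This is possible because $\tau_v$ tends to the identity in $C^1$ as
$v\to0$. The set
$$\widehat L=\{y+\nu:\ y\in L,\ \nu\perp T_yM,\ |\nu|\leq\delta\}$$
is a finite union of compact smooth pieces of dimension $N-q$.

If $\tau_v(K)$ meets $L$, then $v=z-x$ for some
$(z,x)\in\widehat L\times K$. This product has dimension $N$, and the map
$(z,x)\mapsto z-x$ on it has Jacobian at most $1$ by Hadamard's
inequality. So these vectors $v$ form a set of Lebesgue measure at most
$\vol\widehat L\cdot\vol K$. When this number is less than the volume of
the ball $|v|<\delta$, some $\tau_v(K)$ misses $L$.
\end{proof}

An \emph{open cell} is an open subset of $M$ homeomorphic to $\R^n$. The
last lemma is a well-known consequence of Brown's work \cite{Brown}. We
include his argument for completeness.

\begin{lemma}\label{cells}
If $M$ is the union of two open cells $U$ and $V$, then $M$ is
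homeomorphic to $S^n$.
\end{lemma}

\begin{proof}
The nonempty compact set $Z=M\setminus U$ lies in the interior of a
closed round ball $D\subset V\cong\R^n$. Then $M\setminus D$ is a
nonempty open subset of $U$, and homeomorphisms with compact support in
$U$ stretch it over any compact subset of $U$. Among the images of $D$
under these homeomorphisms we can thus choose $D_1,D_2,\dots$ with
$D_{i+1}\subset\operatorname{int}D_i$ and $\bigcap_iD_i=Z$.

Put $f_1=\mathrm{id}$ and $f_{i+1}=f_i\circ s_i$. Here $s_i$ is a
homeomorphism of $M$ that is the identity outside $D_i$ and is radial in
the ball $D_i$, and it shrinks $D_{i+1}$ so far that
$\operatorname{diam}f_{i+1}(D_{i+1})<1/i$. For $j\geq i$ we have
$f_j=f_i$ outside $D_i$ and $f_j(D_i)=f_i(D_i)$. So the $f_j$ converge
uniformly to a continuous surjection $f:M\to M$, with $f=f_i$ outside
$D_i$ and $f(D_i)\subset f_i(D_i)$. It follows that $f(Z)$ is a point,
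and that each $x\notin Z$ is the only preimage of $f(x)$. Hence $M$ is
homeomorphic to $M/Z$, the one-point compactification of $U\cong\R^n$.
\end{proof}

\section{The sphere theorem for submanifolds}

We now prove Theorem B. We use the triangulation theorem of Cairns and
Whitehead \cite{Wh}, \cite[Theorem 10.6]{Mu}: for every compact smooth
manifold $M$ there is a homeomorphism from a finite simplicial complex
onto $M$ that is a smooth embedding on each closed simplex.

\begin{theorem}\label{main}
Suppose that $n\geq4$, $c\geq0$, and that $M^n$ is a compact submanifold
of $F^{n+p}(c)$ satisfying
$$Ric_M>(n-2)(c+H^2).$$
Then $M$ is homeomorphic to $S^n$.
\end{theorem}

\begin{proof}
If $c>0$, regard $F^{n+p}(c)$ as a round sphere in $\R^{n+p+1}$. The
squared mean curvature of $M$ in this Euclidean space is $c+H^2$, so we
may assume that $c=0$. Let $\iota$ be the given immersion, and let
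$\iota'$ be any embedding of $M$ in a Euclidean space. For small
$\varepsilon>0$ the embedding $(\iota,\varepsilon\iota')$, with its
induced metric, still satisfies the strict inequality $Ric_M>(n-2)H^2$.
So we may assume that $M$ is embedded in $\R^N$. By Lemma \ref{algebra},
(\ref{LS}) holds for all tangent $q$-planes, $0<q<n$.

Call a compact subset of $M$ \emph{small} if it lies in an open cell.
Homeomorphisms of $M$ preserve smallness. Finite sets are small: since
$M$ is connected and $n\geq2$, their points can be moved into a
coordinate ball one at a time.

Triangulate $M$ smoothly. Each $n$-simplex of the barycentric subdivision
has the form $[z_0,\dots,z_n]$, where $z_j$ is the barycenter of a
$j$-simplex. Taking unions over all these $n$-simplices, put
$$K_q=\bigcup\,[z_0,\dots,z_q],\qquad L_q=\bigcup\,[z_q,\dots,z_n].$$
Thus $K_q$ is the $q$-skeleton and $L_q$ is the dual $(n-q)$-skeleton.

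\medskip\noindent
\emph{Claim. Let $1\leq q\leq n$. If $K_{q-1}$ is small, then so is every
compact set $C\subset M\setminus L_q$.}
\medskip

The barycentric coordinates $t_0,\dots,t_n$ with respect to
$z_0,\dots,z_n$ agree on common faces, so they are continuous functions
on $M$. With $u=t_0+\dots+t_{q-1}$ we have $K_{q-1}=\{u=1\}$ and
$L_q=\{u=0\}$. For $s>0$ define $g_s$ on each simplex by multiplying
$t_0,\dots,t_{q-1}$ by $s$ and then rescaling all the coordinates to have
sum $1$. This is a homeomorphism of $M$ with inverse $g_{1/s}$, and
$$u\circ g_s=\frac{su}{su+1-u}.$$
As $s\to\infty$, this function tends to $1$ uniformly on $C$. So for
large $s$ the set $g_s(C)$ lies in a given open cell containing
$K_{q-1}$. This proves the Claim.

The finite set $K_0$ is small. Suppose that $K_{q-1}$ is small, where
$0<q<n$. By Lemmas \ref{shrink} and \ref{push}, some diffeomorphism
$\psi$ of $M$ carries $K_q$ into $M\setminus L_q$. By the Claim,
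$\psi(K_q)$ is small, and hence so is $K_q$. By induction, $K_{n-1}$ is
small.

Finally, the finite set $L_n$ lies in an open cell $U$. By the Claim with
$q=n$, the compact set $M\setminus U$ lies in an open cell $V$. Thus
$M=U\cup V$, and Lemma \ref{cells} completes the proof.
\end{proof}

\begin{remark}
A reader who grants Theorem A and the generalized Poincar\'e conjecture,
as the earlier proofs do, needs only Lemma \ref{algebra} and the
reduction to $c=0$.
\end{remark}

\begin{remark}
The Ricci bound and the condition $n\geq4$ enter only through Lemma
\ref{algebra}. Passing from a sphere $F^{n+p}(c)$ to $\R^{n+p+1}$
preserves $m$ and adds $q(n-q)c$ to $\langle a,b\rangle$, so it turns
(\ref{LSc}) into (\ref{LS}), which is again an open condition. The same
proof therefore shows that a compact submanifold of $F^{n+p}(c)$,
$c\geq0$, of any dimension $n\geq2$ is homeomorphic to $S^n$ whenever
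(\ref{LSc}) holds for all $0<q<n$. It does not decide whether $M$ is
diffeomorphic to $S^n$, as conjectured in \cite{XG} under the hypothesis
of Theorem \ref{main}.
\end{remark}

\end{document}
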